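\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\fD{\mathfrak{D}}
\def\rk{\operatorname{rk}}
\def\im{\operatorname{im}}
\def\cut{\,)(\,}

\begin{document}

\title{\bf Triply graded Khovanov--Rozansky cycle calculus\\ for bipartite links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a bipartite link, the $\mathfrak{sl}(N)$ Khovanov--Rozansky complex is known to reduce to a 3-hypercube of planar cycles with three morphisms $m$, $\Delta$, Sh. This calculus must be run anew for each $N$, and it sees two gradings out of three. We remove $N$ from it. To each of the $2^n$ planar resolutions of a diagram with $n$ locks we attach an exterior algebra, and to each edge of the 2-hypercube an explicit map. We prove that the resulting complex computes the triply graded (HOMFLY--PT) cohomology of any bipartite link, together with its module structure. For every $N\geq2$, the $\mathfrak{sl}(N)$ cycle complex reduces over the integers to the same space, with an explicit correction to the differential. For a knot, the complex has rank $3^n$ and is built only from the signs of the locks and their interlacement matrix $B$. The correction then vanishes for $N>\rk B$.
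\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to lift the Khovanov--Rozansky cycle calculus for bipartite links from a fixed $N$ to the triply graded theory. That calculus was formulated in~\cite{ALMKR} and derived from matrix factorizations by Lanina and Stepanov~\cite{LS}, on the basis of Krasner's reduction of the antiparallel lock~\cite{K}. It places an $N$-dimensional space on each cycle in a 3-hypercube of resolutions. We replace it by a single triply graded complex $\cG$ on the 2-hypercube, in which $N$ does not appear. The results are the following.
\begin{itemize}
\item For every $N\geq 2$, the cycle complex reduces over $\Z$ to the same space $\cG$. The dependence on $N$ moves into the substitution $A=q^N$ and an explicit correction to the differential (Theorem~\ref{thm:red}).
\item Without this correction, $\cG\otimes\Q$ computes the triply graded cohomology of the link, as a module over the variables of its components (Theorem~\ref{thm:main}). This is the main result.
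\item For a knot with $n$ locks, $\cG$ has rank $3^n$ and is read off from one skew-symmetric $n\times n$ matrix and the signs of the locks (Theorem~\ref{thm:knot}).
\end{itemize}

The idea is to take the cohomology of Sh first. At a fixed planar resolution, the morphisms Sh form a Koszul complex. Its cohomology is an exterior algebra on generators of $q$-degrees $2$ and $2N$, so $N$ survives only in the grading. The morphisms $m$ and $\Delta$ induce maps independent of $N$, and a degree count controls the remaining terms.

A few words are due on the invariants involved. The HOMFLY--PT polynomial is the fundamental Wilson loop average in $SU(N)$ Chern--Simons theory~\cite{Witten}, and it depends on $N$ only through $A=q^N$. Khovanov and Rozansky categorified it at each fixed $N$~\cite{KhR}, and also with $A$ kept independent~\cite{KhR2}. The second theory is triply graded. Its Poincar\'e series is the {\it superpolynomial}, anticipated from the counting of BPS states~\cite{GSV,DGR}. It is defined through braid closures, and the same definition applied to arbitrary diagrams is not a link invariant~\cite{Abel}. The algorithm of~\cite{NS} also starts from a braid. Since a lock consists of antiparallel strands, Krasner's reduction cannot simply be repeated in this theory.

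Bipartite links include all two-bridge knots and many Montesinos links, but not all knots~\cite{DS,LL}. The earlier treatments of their cohomology known to us all fix $N$. Besides~\cite{K,ALMKR,LS}, these are the deformed calculus of Lewark and Lobb~\cite{LL}, the stable homotopy type of Jones, Lobb and Sch\"utz~\cite{JLS}, and the recent derivations~\cite{GLM,ALM26}. For a knot, Rasmussen's stabilization theorem~\cite{Ras} allows one to recover the superpolynomial indirectly from such computations at large values of $N$, with complexes that grow with $N$. We use his double complex to identify the cohomology of $\cG$. In form, $\cG$ resembles the odd Khovanov complex~\cite{ORS}, especially in Bloom's description by a linking matrix~\cite{Bloom}, although the spaces and the invariant are different.

Section~\ref{sec:H} recalls the planar expansion of the HOMFLY--PT polynomial. Section~\ref{sec:KR} states the two known facts about Khovanov--Rozansky cohomology that we use. In Section~\ref{sec:excl}, we define $\cG$ and reduce the cycle complex to it. Section~\ref{sec:main} contains the main theorem and first examples. Knots are treated in Section~\ref{sec:knots}, and Section~\ref{sec:concl} lists open questions.

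\section{HOMFLY--PT polynomial of bipartite links}\label{sec:H}

A {\it lock} is a twist of two antiparallel strands with two crossings of the same sign. A diagram $\cL$ is {\it bipartite} if its crossings are grouped into locks. Let $E=E_+\sqcup E_-$ be the set of positive and negative locks, and put $n_\pm=|E_\pm|$, $n=n_++n_-$. For $S\subset E$, write
\begin{equation}
S_\pm=S\cap E_\pm\,,\qquad w(S)=|S_+|-|S_-|\,,\qquad w=w(E)\,.
\end{equation}
A lock $e$ has two oriented planar resolutions. The {\it through} resolution $\asymp$ joins the ends in the same way as the strands do. The {\it cut} resolution $\cut$ consists of two other arcs, which we call $e'$ and $e''$. Each strand of the lock runs between an end of $e'$ and an end of $e''$. Let $\cL_S$ be the union of cycles obtained by cutting the locks in $S$ and taking the through resolution at the others.

Let the link have $\ell+1$ components. Choose points $p_0,\dots,p_\ell$ outside the locks, one on each component. The cycle of $\cL_S$ through $p_0$ is called {\it marked}, and $\nu(S)$ is the number of unmarked cycles. The reduced HOMFLY--PT polynomial is~\cite{ALM}
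\begin{equation}
H^{\cL}=A^{-2w}\sum_{S\subset E}\phi^{|S_+|}\,\bar\phi^{\,|S_-|}\left(\frac{A-A^{-1}}{q-q^{-1}}\right)^{\nu(S)},\qquad \phi=A(q-q^{-1})\,,\quad\bar\phi=-A^{-1}(q-q^{-1})\,.
\end{equation}
Introduce the weight
\begin{equation}\label{weight}
\omega_S=A^{\,w(S)-2w-\nu(S)}\;q^{\,\nu(S)-|S|}\;t^{\,2w-|S_+|+2|S_-|}\,.
\end{equation}
Then the expansion becomes
\begin{equation}\label{euler}
H^{\cL}=\frac{1}{(1-q^2)^{\ell}}\sum_{S\subset E}\omega_S\big|_{t=-1}\,(1-q^2)^{|S|+\ell-\nu(S)}\,(1-A^2)^{\nu(S)}\,.
\end{equation}
Each summand looks like the Euler characteristic of an exterior algebra with two kinds of generators. The complex $\cG$ will categorify~\eqref{euler} term by term.

\section{Khovanov--Rozansky cohomology}\label{sec:KR}

Degrees are written as monomials in $A,q,t$, and differentials have degree $t$. We follow the crossing convention of~\cite{KhR,LS}, which is the mirror of the one in~\cite{Ras}. We work with reduced theories. Nothing is lost, because the unreduced complex of~\cite{LS} is the reduced complex of the diagram with one extra split circle carrying $p_0$. Put
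\begin{equation}
R=\Z[X_1,\dots,X_\ell]\,,\qquad R_\Q=R\otimes\Q\,,\qquad \deg X_k=q^2\,.
\end{equation}
On Khovanov--Rozansky complexes, $X_k$ acts as the edge variable at $p_k$.

\subsection{Cycle complex at fixed $N$}\label{sec:cycle}

Fix $N\geq2$. The complexes of a positive and a negative lock reduce to
\begin{equation}\label{lock}
q^{1-N}\cut\xrightarrow{\ \rm Sh\ }\ t\,q^{-1-N}\cut\xrightarrow{\ \sigma\ }\ t^2q^{-2N}\asymp\,,
\qquad\quad
t^{-2}q^{2N}\asymp\ \xrightarrow{\ \sigma\ }\ t^{-1}q^{N+1}\cut\xrightarrow{\ \rm Sh\ }\ q^{N-1}\cut,
\end{equation}
where ${\rm Sh}=x_{e'}-x_{e''}$ and $\sigma$ is the saddle. We now write the resulting 3-hypercube in odd variables.

Give each unmarked cycle $\gamma$ of $\cL_S$ an even variable $x_\gamma$, and put $x_\gamma=0$ for the marked cycle. An arc or a point used as an index stands for the cycle that contains it. Set
\begin{equation}
V_S=\Z[x_\gamma]\big/\langle x_\gamma^N\rangle\,.
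\end{equation}
An {\it edge} $S\to T$ of the 2-hypercube either removes a positive lock $e$ from $S$ or adds a negative lock $e$ to $S$. One of the two resolutions, the {\it fine} one, has two cycles $\gamma_1,\gamma_2$ where the other, {\it coarse}, one has a single cycle. Let $\mu$ be the map that identifies the variables of $\gamma_1$ and $\gamma_2$. The edge is a {\it merge} if $S$ is fine and a {\it split} if $S$ is coarse. The saddle $\sigma_e:V_S\to V_T$ is, respectively,
\begin{equation}
m:\ f\mapsto\mu(f)\,,\qquad\quad \Delta:\ \mu(f)\mapsto\Delta_{12}\,f\,,\qquad \Delta_{12}=\sum_{i+j=N-1}x_{\gamma_1}^i x_{\gamma_2}^j\,.
\end{equation}

Introduce odd variables $\eta_e$ for all locks and $\psi_e$ for the positive ones. Put $\psi_S=\prod_{e\in S_+}\psi_e$ in a fixed order. The symbol $\psi_S$ also labels the summand belonging to $S$. Let $\pi_e$ be the substitution $\eta_e=0$. For an edge $S\to T$ at the lock $e$, define
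\begin{equation}\label{b}
b_e=\pi_e\frac{\partial}{\partial\psi_e}\,,\quad\beta_e=\pi_e\quad(e\in E_+)\,;\qquad\qquad b_e=\beta_e=\eta_e\wedge\quad(e\in E_-)\,.
\end{equation}
Thus $b_e(\psi_S\,y)=\pm\psi_T\,\beta_e(y)$, with a sign depending only on the edge. The operator $b_e$ is zero on summands where no edge at $e$ starts. The $b_e$ are odd and anticommute. The {\it cycle complex} is
\begin{equation}\label{CN}
C_N=\bigoplus_{S\subset E}\psi_S\;V_S\otimes\Lambda(\eta_e:e\in S)\,,\qquad
d=\sum_{e\in E}\sigma_e b_e+\sum_{e\in S}(x_{e'}-x_{e''})\frac{\partial}{\partial\eta_e}\,,
\end{equation}
with $\deg\psi_S=\omega_S|_{A=q^N}$, $\deg x_\gamma=q^2$ and $\deg\eta_e=q^2/t$. The two copies of $\cut$ in~\eqref{lock} are the terms with and without $\eta_e$. The variable $X_k$ acts as $x_{p_k}$.

\begin{fact}[\cite{K,LS}; see also~\cite{ALMKR,JLS}]\label{fA}
The reduced $\mathfrak{sl}(N)$ Khovanov--Rozansky complex of a bipartite diagram is homotopy equivalent to $C_N\otimes\Q$.
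\end{fact}

Krasner's equivalence is linear over the variables at the ends of a lock. The identification of the cohomology of a union of cycles with a tensor power of $\Q[x]/\langle x^N\rangle$ is linear over the variables on these cycles. Hence the equivalence passes to the reduced complexes and is $R_\Q$-linear.

\subsection{Triply graded cohomology}

Let $\cH(\cL)$ be the reduced triply graded cohomology over $\Q$. An element of degree $(i,j,k)$ in~\cite{Ras} has degree $q^iA^jt^{(k-j)/2}$ here.

\begin{fact}[{\cite[Sections 2 and 5]{Ras}}]\label{fB}
A connected closed braid diagram of the link determines a triply graded complex $(C_H,d_v)$, finitely generated over the ring of edge variables, whose cohomology is $\cH(\cL)$. Edges of the same component act identically on $\cH(\cL)$. For every $N$, there is a second differential $d_N$ of degree $t\,q^{2N}/A^2$, which is linear over the edge variables and anticommutes with $d_v$. The cohomology of $d_N$ lies in a single $A$-degree. With the differential induced by $d_v$ and with $A=q^N$, it is the reduced $\mathfrak{sl}(N)$ complex of the braid diagram.
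\end{fact}

It follows that $\cH(\cL)$ is finitely generated over $R_\Q$. It also follows that $(C_H,d_v+d_N)$ is quasi-isomorphic over $R_\Q$ to the reduced $\mathfrak{sl}(N)$ complex of the braid diagram.

\section{Excluding even variables}\label{sec:excl}

In this section, everything is defined over $\Z$. We first construct $\cG$. Then we exclude the variables $x_\gamma$ at a vertex, along an edge, and on the whole hypercube.

\subsection{The $N$-independent complex}\label{sec:G}

Let $W_S$ be the lattice with basis $\eta_e$, $e\in S$, and $\theta_1,\dots,\theta_\ell$. Let $Z_S$ be the lattice with a basis vector $z_\gamma$ for each unmarked cycle, and put $z_\gamma=0$ for the marked one. Define
\begin{equation}\label{lambda}
\lambda_S:W_S\to Z_S\,,\qquad \lambda_S(\eta_e)=z_{e'}-z_{e''}\,,\quad\lambda_S(\theta_k)=z_{p_k}\,,\qquad U_S=\ker\lambda_S\,.
\end{equation}
The map $\lambda_S$ is onto. Indeed, walk along a component of the link from its point $p_k$. The vector $z_\gamma$ of the current cycle starts at $\lambda_S(\theta_k)$, or at $0$ if $k=0$. It changes only at locks $e\in S$, by $\pm\lambda_S(\eta_e)$, and every cycle is visited by one of these walks. Hence $\rk U_S=|S|+\ell-\nu(S)$. Put
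\begin{equation}\label{G}
\cG=R\otimes\bigoplus_{S\subset E}\psi_S\,\Lambda(U_S\oplus Z_S)\,,\qquad
\deg\psi_S=\omega_S\,,\quad\deg U_S=q^2/t\,,\quad\deg Z_S=A^2/t\,.
\end{equation}
This is a free $R$-module of rank $2^\ell\,3^n$ with Euler characteristic~\eqref{euler}.

To define the differential, let $F_k\subset\Lambda(W_S)$ be spanned by products of vectors of which at most $k$ lie outside $U_S$. Then $F_k/F_{k-1}=\Lambda(U_S)\otimes\Lambda^k(Z_S)$. Consider an edge at the lock $e$, and denote its ends by $S_0\not\ni e$ and $S_1=S_0\cup\{e\}$. The kernel of $\mu$ on the fine lattice $Z$ is spanned by $z_{12}:=z_{\gamma_1}-z_{\gamma_2}$. This gives two possibilities.
\begin{itemize}
\item[(a)] $S_0$ is fine. Then $\lambda_{S_1}\eta_e=0$, and $\lambda_{S_1}=\mu\lambda_{S_0}$ on $W_{S_0}$. Hence $U_{S_1}=U_{S_0}\oplus\Z\eta_e\oplus\Z v$, where $v\in W_{S_0}$ is any vector with $\lambda_{S_0}v=z_{12}$.
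\item[(b)] $S_1$ is fine. Number the cycles so that $\lambda_{S_1}\eta_e=z_{12}$. Then $\lambda_{S_0}\pi_e=\mu\lambda_{S_1}$, and $\pi_e:U_{S_1}\to U_{S_0}$ is an isomorphism.
\end{itemize}
Let $\Phi$ be the homomorphism from the fine algebra $\Lambda(U\oplus Z)$ to the coarse one which is $\mu$ on $Z$, and on $U$ is the inclusion in case (a) and $\pi_e$ in case (b).

\begin{lemma}\label{lem:gr}
The map $\beta_e$ sends $F_k$ to $F_k$ along a merge and to $F_{k+1}$ along a split. The induced map $\bar\beta_e:\Lambda(U_S\oplus Z_S)\to\Lambda(U_T\oplus Z_T)$ is as follows, where $y$ lies in the fine algebra:
\begin{equation}\label{four}
\begin{array}{lll}
\text{negative merge,}&\text{case (a):}& y\mapsto\eta_e\,\Phi(y)\,,\\
\text{positive merge,}&\text{case (b):}& y\mapsto\Phi(y)\,,\\
\text{negative split,}&\text{case (b):}& \Phi(y)\mapsto z_{12}\,y\,,\\
\text{positive split,}&\text{case (a):}& v\,\Phi(y)\mapsto z_{12}\,y\,,\quad\Phi(y)\mapsto0\,,\quad\eta_e\cdot(\text{anything})\mapsto0\,.
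\end{array}
\end{equation}
\end{lemma}

\paragraph{Proof.} The first two lines restate (a) and (b). For the third, every element of $F_k\Lambda(W_{S_0})$ equals $\pi_e(y)$ with $y\in F_k\Lambda(W_{S_1})$. We have $\eta_e\pi_e(y)=\eta_ey$, and $\eta_e$ projects to $z_{12}$. For the fourth, $F_k\Lambda(W_{S_1})$ is spanned by multiples of $\eta_e$ and by elements $y$ and $vy$ with $y\in F_k\Lambda(W_{S_0})$. The map $\pi_e$ kills the multiples of $\eta_e$. It sends $y$ into $F_k$, which is zero in $F_{k+1}/F_k$. It sends $vy$ into $F_{k+1}$, where $v$ projects to $z_{12}$. \hfill$\Box$

\medskip

Let $\bar b_e$ be $\bar\beta_e$ with the sign of $b_e$. The operator $\partial/\partial\theta_k$ preserves the filtration. It induces the odd derivation $\iota_k$ that sends $u\in U_S$ to its $\theta_k$-coordinate and kills $Z_S$. We define
\begin{equation}\label{D}
\boxed{\ \fD=\sum_{e\in E}\bar b_e-\sum_{k=1}^{\ell}X_k\,\iota_k\ }
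\end{equation}
This is the associated graded of the square-zero operator $\sum b_e-\sum X_k\,\partial/\partial\theta_k$, so $\fD^2=0$. It has degree $t$. Indeed, in the four lines of~\eqref{four} the ratio $\omega_T/\omega_S$ is $t^2/q^2$, $t$, $t^2/A^2$, $tq^2/A^2$, while $\bar\beta_e$ has degree $q^2/t$, $1$, $A^2/t$, $A^2/q^2$.

\subsection{Excluding variables at a vertex}

Let $K_S=V_S\otimes\Lambda(W_S)$. Equip it with the odd derivation
\begin{equation}
\kappa=\sum_{e\in S}(x_{e'}-x_{e''})\frac{\partial}{\partial\eta_e}+\sum_{k=1}^\ell x_{p_k}\frac{\partial}{\partial\theta_k}\,.
\end{equation}
On $W_S$, it is $\lambda_S$ followed by $z_\gamma\mapsto x_\gamma$. Choose $\xi_\gamma\in W_S$ with $\lambda_S\xi_\gamma=z_\gamma$, taking $\xi_\gamma=0$ for the marked cycle. Then $\kappa\xi_\gamma=x_\gamma$.

\begin{lemma}\label{lem:vertex}
The assignment $u\mapsto[u]$, $z_\gamma\mapsto[x_\gamma^{N-1}\xi_\gamma]$ is a ring isomorphism $\Lambda(U_S\oplus Z_S)\to H(K_S,\kappa)$, independent of the choice of $\xi_\gamma$. For two distinct cycles $\gamma_1,\gamma_2$ and any $v\in W_S$ with $\lambda_Sv=z_{12}$,
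\begin{equation}\label{key}
[\Delta_{12}]=0\,,\qquad[\Delta_{12}\,v]=z_{12}\,.
\end{equation}
\end{lemma}

\paragraph{Proof.} Since $W_S=U_S\oplus\bigoplus_\gamma\Z\xi_\gamma$, we have
\begin{equation}\label{tensor}
K_S=\Lambda(U_S)\otimes\bigotimes_{\gamma\ \rm unmarked}\Big(\Z[x_\gamma]/\langle x_\gamma^N\rangle\otimes\Lambda(\xi_\gamma)\Big)\,.
\end{equation}
In each factor, $\kappa(x^j\xi)=x^{j+1}$. So the factor is the direct sum of the span of $1$ and $x^{N-1}\xi$ and a contractible complex. This gives the isomorphism.

A polynomial $f$ without constant term is a boundary, and hence so is $fu$ for $u\in U_S$. As $N\geq2$, this proves the independence of $\xi_\gamma$ and the first equality in~\eqref{key}. It also lets us take $v=\xi_1-\xi_2$ in the second, where the index $i$ stands for $\gamma_i$. With $g=\sum_{i+j=N-2}x_1^ix_2^j$,
\begin{equation}
\Delta_{12}(\xi_1-\xi_2)-\big(x_1^{N-1}\xi_1-x_2^{N-1}\xi_2\big)=g\,(x_2\xi_1-x_1\xi_2)=-\kappa(g\,\xi_1\xi_2)\,.
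\end{equation}
This identity also holds when one of the two cycles is marked. \hfill$\Box$

\medskip

The decomposition~\eqref{tensor} provides an explicit contraction. In one factor, let $\mathsf i$ and $\mathsf p$ be the inclusion of the span of $1$ and $x^{N-1}\xi$ and the projection onto it. Let $\mathsf h(x^{j+1})=x^j\xi$ for $0\leq j\leq N-2$, and let $\mathsf h$ vanish on the other monomials. On the tensor product, take the products of the maps $\mathsf i$ and of the maps $\mathsf p$, and take $\mathsf h=\sum_\gamma\mathsf{ip}\otimes\dots\otimes\mathsf{ip}\otimes\mathsf h_\gamma\otimes1\otimes\dots\otimes1$ with the usual Koszul signs. Then
\begin{equation}\label{contr}
\mathsf{pi}=1\,,\qquad1-\mathsf{ip}=\kappa\mathsf h+\mathsf h\kappa\,,\qquad\mathsf h^2=\mathsf{hi}=\mathsf{ph}=0\,,
\end{equation}
and $\mathsf h$ lowers the polynomial degree in the $x_\gamma$ by exactly one.

\subsection{Transformation of horizontal morphisms}

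\begin{lemma}\label{lem:edge}
Under the isomorphism of Lemma~\ref{lem:vertex}, the map $\sigma_e\beta_e:K_S\to K_T$ induces $\bar\beta_e$, and $\partial/\partial\theta_k$ induces $\iota_k$. In particular, the induced maps do not depend on $N$.
\end{lemma}

\paragraph{Proof.} Let $\hat\Phi$ be the homomorphism from the fine algebra $K$ to the coarse one which is $\mu$ on the even variables, and on the odd ones is the inclusion in case (a) and $\pi_e$ in case (b). By (a) and (b), it commutes with $\kappa$. It takes $x_\gamma^{N-1}\xi_\gamma$ to a representative of $\mu(z_\gamma)$, so it induces $\Phi$ on cohomology. By the definition of $m$ and $\Delta$, in the four cases of~\eqref{four} the map $\sigma_e\beta_e$ is
\begin{equation}
\begin{array}{l}
y\mapsto\eta_e\hat\Phi(y)\,,\\
y\mapsto\hat\Phi(y)\,,\\
\hat\Phi(y)\mapsto\Delta_{12}\eta_e\,y\,,\\
v\hat\Phi(y)\mapsto\Delta_{12}v\,y\,,\quad\hat\Phi(y)\mapsto\Delta_{12}\,y\,,\quad\eta_e\cdot(\text{anything})\mapsto0\,.
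\end{array}
\end{equation}
Take $y$ to be $\kappa$-closed and apply~\eqref{key}, with $v=\eta_e$ in the third line. The result is~\eqref{four}.

The operator $\partial/\partial\theta_k$ is an odd derivation anticommuting with $\kappa$. It sends $u\in U_S$ to its $\theta_k$-coordinate. It sends $x_\gamma^{N-1}\xi_\gamma$ to a multiple of $x_\gamma^{N-1}$, which is a boundary. \hfill$\Box$

\subsection{Reduction of the whole hypercube}

On $\tilde C_N=R\otimes\bigoplus_S\psi_SK_S$, with $\deg\theta_k=q^2/t$, consider the operator
\begin{equation}
\delta=\sum_{e\in E}\sigma_eb_e-\sum_{k=1}^\ell X_k\frac{\partial}{\partial\theta_k}\,.
\end{equation}
Extend $\kappa,\mathsf i,\mathsf p,\mathsf h$ linearly over $R$, with $\kappa$ and $\mathsf h$ anticommuting with the $\psi_e$.

\begin{theorem}[Excluding even variables]\label{thm:red}
For every bipartite diagram and every $N\geq2$, the cycle complex $C_N$ is quasi-isomorphic over $R$ to $\cG$, graded by $A=q^N$, with the differential
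\begin{equation}\label{DN}
\fD_N=\fD+\sum_{s\geq1}\fD_N^{(s)}\,,\qquad\fD_N^{(s)}=\mathsf p\,\delta\,(-\mathsf h\delta)^{(N-1)s}\,\mathsf i\,.
\end{equation}
The sum is finite, and $\fD_N^{(s)}$ has degree $t\,(q^{2N}/A^2)^s$ in the triple grading of $\cG$.
\end{theorem}

\paragraph{Proof.} We have $\tilde C_N=R\otimes C_N\otimes\Lambda(\theta_1,\dots,\theta_\ell)$ and
\begin{equation}
\kappa+\delta=d+\sum_k(x_{p_k}-X_k)\frac{\partial}{\partial\theta_k}\,.
\end{equation}
In the variables $X_k-x_{p_k}$, this is the tensor product of $C_N$ with the Koszul resolution of $\Z$. Therefore $X_k\mapsto x_{p_k}$, $\theta_k\mapsto0$ is an $R$-linear quasi-isomorphism $\tilde C_N\to C_N$.

Along every edge, $w(S)$ drops by one. So the integer
\begin{equation}
j(S)=\tfrac12\big(\nu(S)-w(S)-\ell\big)
\end{equation}
is unchanged along a merge and grows by one along a split. Define an auxiliary grading on $\tilde C_N$ by
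\begin{equation}
\rho=(\text{polynomial degree in the }x_\gamma)-(N-1)\,j(S)\,.
\end{equation}
The map $m$ preserves the polynomial degree and $\Delta$ raises it by $N-1$. Hence $\delta$ preserves $\rho$, while $\mathsf h$ lowers it by one. Since $\rho$ takes finitely many values, $\mathsf h\delta$ is nilpotent.

By the homological perturbation lemma~\cite{Cr} applied to~\eqref{contr}, the complex $(\tilde C_N,\kappa+\delta)$ is homotopy equivalent over $R$ to $\cG$ with the differential $\sum_{r\geq0}\mathsf p\,\delta\,(-\mathsf h\delta)^r\,\mathsf i$. The term $r=0$ is $\fD$ by Lemma~\ref{lem:edge}. By~\eqref{weight}, a monomial of $\cG$ at the vertex $S$ with $k$ factors from $Z_S$ has
\begin{equation}
\rho=(N-1)\big(k-j(S)\big)\,,\qquad\deg_A=2\big(k-j(S)\big)-2w-\ell\,.
\end{equation}
Thus $\rho$ is divisible by $N-1$ on $\cG$. The $r$-th term lowers $\rho$ by $r$, so it vanishes unless $r=(N-1)s$. In that case it lowers $\deg_A$ by $2s$. As it has degree $t$ at $A=q^N$, its triple degree is the one stated. \hfill$\Box$

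\section{Bipartite calculus for triply graded cohomology}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}[Triply graded cycle calculus]\label{thm:main}
For every bipartite diagram $\cL$, there is an isomorphism of triply graded $R_\Q$-modules
\begin{equation}
\cH(\cL)\cong H(\cG\otimes\Q,\,\fD)\,.
\end{equation}
\end{theorem}

\paragraph{Proof.} {\it Step 1: comparison at fixed $N$.} By Vogel's algorithm~\cite{Vogel}, second Reidemeister moves and an isotopy of $S^2$ turn $\cL$ into a connected closed braid diagram. The moves can be made away from $p_0,\dots,p_\ell$. The invariance of the $\mathfrak{sl}(N)$ complex under such a move is proved in~\cite{KhR} over the ring of boundary variables of the move, so it is $R_\Q$-linear. Let $C_H$ be the complex of this braid diagram. Facts~\ref{fA} and~\ref{fB} and Theorem~\ref{thm:red} give, for every $N\geq2$, a chain of $R_\Q$-linear quasi-isomorphisms
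\begin{equation}\label{compare}
(\cG\otimes\Q,\,\fD_N)\simeq(C_H,\,d_v+d_N)\,,
\end{equation}
which respect the grading at $A=q^N$.

Let $(Y,d_Y)$ denote either $(\cG\otimes\Q,\fD)$ or $(C_H,d_v)$. It is independent of $N$, bounded in $A$-degree and bounded below in $q$-degree. Its cohomology is finitely generated over $R_\Q$. The corresponding differential in~\eqref{compare} is $d_Y$ plus terms that lower the $A$-degree.

{\it Step 2: separation of the gradings.} For links, $H(Y)$ is infinite-dimensional, so different $A$-degrees may overlap at $A=q^N$ for every $N$. To avoid this, fix $M\geq1$. Let $Y^M$ be the tensor product of $Y$ with the Koszul complex of $X_1^M,\dots,X_\ell^M$, whose odd generators have degree $q^{2M}/t$. This Koszul complex is finite and free, so tensoring with it preserves~\eqref{compare}.

The module $H(Y^M,d_Y)$ is finitely generated and is killed by all $X_k^M$. Hence it is finite-dimensional. Choose $Q$ so that its $q$-degrees lie in $[-Q,Q]$ for both choices of $Y$, and then take $N>2Q+2$.

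Filter $Y^M$, with its full differential from~\eqref{compare}, by the $A$-degree. The spectral sequence starts from $H(Y^M,d_Y)$. A higher differential lowers the $A$-degree and preserves the degree at $A=q^N$. So it raises the $q$-degree by more than $2Q$, and therefore vanishes.

At $A=q^N$, the part of $A$-degree $j$ lies in the interval $[Nj-Q,\,Nj+Q]$ of $q$-degrees. These intervals are more than $2$ apart, so no $X_k$ connects two of them. Consequently, the part of the total cohomology in the $j$-th interval is isomorphic, as a graded $R_\Q$-module, to the part of $H(Y^M,d_Y)$ of $A$-degree $j$. By~\eqref{compare}, the total cohomologies for the two choices of $Y$ agree. We obtain an isomorphism of triply graded $R_\Q$-modules
\begin{equation}\label{M}
H\big((\cG\otimes\Q)^M,\fD\big)\cong H\big(C_H^M,d_v\big)\qquad\text{for every }M\,.
\end{equation}

{\it Step 3: removal of the cutoff.} Let $q_0$ be a lower bound for the $q$-degrees of both complexes $Y$. In $q$-degrees below $2M+q_0$, we have $Y^M=Y$. So~\eqref{M} shows that $H(\cG\otimes\Q,\fD)$ and $\cH(\cL)$ become isomorphic after we factor out all elements of $q$-degree at least $2M+q_0$.

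Both modules are finitely presented. Take $M$ so large that all their generators and relations lie below this degree. Then the isomorphism of the quotients and its inverse lift to homomorphisms of the modules themselves. These are mutually inverse on generators, and hence everywhere. \hfill$\Box$

\medskip

\noindent The superpolynomial of a bipartite link is therefore computed as follows.
\begin{enumerate}
\item Draw the $2^n$ planar resolutions $\cL_S$.
\item For each of them, write the integer matrix $\lambda_S$ of~\eqref{lambda} and find its kernel $U_S$.
\item Place $R\otimes\Lambda(U_S\oplus Z_S)$ at the vertex $S$, with the weight~\eqref{weight}.
\item Assemble $\fD$ from~\eqref{four} and~\eqref{D}, and take the Poincar\'e series $P(A,q,t)$ of its cohomology over $\Q$.
\end{enumerate}
To obtain the $\mathfrak{sl}(N)$ polynomial instead, replace $\fD$ by $\fD_N$ and set $A=q^N$.

\subsection{Examples of calculation}

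\subsubsection{Unknot}

For the unreduced unknot, take a marked and an unmarked circle with no locks. Then $\cG=\Z[X]\otimes\Lambda(z)$ and $\fD=0$, so
\begin{equation}
P=\frac qA\cdot\frac{1+A^2/t}{1-q^2}\,.
\end{equation}
In~\eqref{DN}, we have $\mathsf i(z)=x^{N-1}\theta$, and each application of $-\mathsf h\delta$ trades one $x$ for one $X$. Hence $\fD_Nz=-X^N$. The cohomology is $\Z[X]/\langle X^N\rangle$, with quantum dimension $[N]=(q^N-q^{-N})/(q-q^{-1})$.

\subsubsection{Hopf link}

Here $\ell=1$, and there is one positive lock $e$. At $S=\{e\}$, we have $U=\langle\eta_e,\theta\rangle$, $Z=0$ and $\omega=t/(Aq)$. At $S=\varnothing$, we have $U=0$, $Z=\langle z\rangle$ and $\omega=qt^2/A^3$. The only edge is a positive split with $v=\theta$. Thus
\begin{equation}
\fD(\psi_e\theta)=z+X\psi_e\,,\qquad\fD(\psi_e\eta_e\theta)=-X\psi_e\eta_e\,,
\end{equation}
and $\fD$ vanishes on the other four generators. The cohomology is $(R/\langle X\rangle)\,\psi_e\eta_e\oplus R\,\psi_e\oplus R\cdot1$, and
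\begin{equation}
P=\frac qA+\frac{A^{-1}q^{-1}t+A^{-3}q\,t^2}{1-q^2}\,.
\end{equation}
The corrections are $\fD_N^{(1)}\psi_e=X^{N-1}$ and $\fD_N^{(1)}z=-X^N$. They leave $q^{1-N}+t^2q^{-2N-1}[N-1]$. Multiplied by $[N]$, this is the unreduced answer found in~\cite{LS} from matrix factorizations.

\section{Bipartite knots}\label{sec:knots}

\subsection{Reduction to the interlacement matrix}

For a knot, $\ell=0$, $R=\Z$ and $W_S=\Z^S$. Starting from $p_0$, the knot passes through each lock twice. For $e\neq f$, put $B_{ef}=1$ if the passages come in the order $e,f,e,f$, put $B_{ef}=-1$ for the order $f,e,f,e$, and put $B_{ef}=0$ otherwise. With zero diagonal, this is the skew-symmetric {\it interlacement matrix} $B$. Let $B_S$ be its principal submatrix on $S$. Name the arcs so that the first passage through $e$ leads from $e''$ to $e'$.

\begin{theorem}[Matrix form]\label{thm:knot}
Let $\cL$ be a bipartite knot diagram with $n$ locks.
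\begin{enumerate}
\item We have $U_S=\im B_S$ and $Z_S\cong\operatorname{coker}B_S$. Hence
\begin{equation}
\cG=\bigoplus_{S\subset E}\psi_S\,\Lambda(\im B_S\oplus\operatorname{coker}B_S)\,,
\end{equation}
and $(\cG,\fD)$ depends only on $B$ and on the signs of the locks.
\item The group $\cG$ has rank $3^n$. The reduced triply graded cohomology and all reduced $\mathfrak{sl}(N)$ cohomologies have dimension at most $3^n$.
\item If $N\geq2$ and $N>\rk B$, then $\fD_N=\fD$. In this range, $H(C_N)\cong H(\cG,\fD)|_{A=q^N}$ over $\Z$, torsion included.
\end{enumerate}
\end{theorem}

\paragraph{Proof.} Cut the knot into segments at $p_0$ and at all passages through locks. For a segment $\alpha$, let $\xi(\alpha)$ be the sum of $\eta_e$ over those $e\in S$ for which $\alpha$ lies between the two passages. The walk used after~\eqref{lambda} gives $\lambda_S\xi(\alpha)=z_\alpha$.

The cycles of $\cL_S$ are glued from these segments. At $p_0$ and at locks outside $S$, the glued segments have the same $\xi$. At $e\in S$, the segment before the first passage is glued to the one after the second. Likewise, the segment after the first passage is glued to the one before the second. In both cases, the two values of $\xi$ differ by $\sum_{f\in S}B_{ef}\eta_f$. Glued segments lie on the same cycle, so $\im B_S\subset U_S$.

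Conversely, $\xi$ modulo $\im B_S$ is constant on each cycle and vanishes on the marked one. It therefore defines a map $Z_S\to\Z^S/\im B_S$. The composition of this map with $\lambda_S$ sends $\eta_e$ to its own class, so $U_S\subset\im B_S$.

The filtration $F_k$ and the number $\nu(S)=|S|-\rk B_S$ are now determined by $B$, and the operators $b_e$ by the signs. This proves the first statement. The second follows from $\sum_S2^{|S|}=3^n$, Fact~\ref{fA} and Theorems~\ref{thm:red} and~\ref{thm:main}.

Finally, the $q$-degrees at the vertex $S$ lie between $-\rk B_S$ and $\rk B_S$. The operator $\fD_N^{(s)}$ raises the $q$-degree by $2Ns$, so it vanishes when $N>\rk B$. \hfill$\Box$

\medskip

The equality $\nu(S)=|S|-\rk B_S$ is a form of the classical Cohn--Lempel formula~\cite{CL}. For comparison with the second statement, the reduced cycle complex~\eqref{CN} has rank $\sum_S2^{|S|}N^{\nu(S)}$.

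\subsection{Trefoil and figure-eight knots}

Take two interlaced locks $e,f$. Then $U=\Z^2$ at $S=\{e,f\}$, and $Z=\langle z\rangle$ at each one-element set.

Suppose that both locks are positive. The weights are $A^{-2}q^{-2}t^2$ at $\{e,f\}$, $A^{-4}t^3$ at the one-element sets and $A^{-4}t^4$ at $\varnothing$. The two splits cancel $\psi_e\psi_f\eta_e$ and $\psi_e\psi_f\eta_f$ against $\psi_ez$ and $\psi_fz$. The merges send both $\psi_e$ and $\psi_f$ to $1$. Three of the nine generators remain:
\begin{equation}
P^{3_1}=A^{-2}q^2+A^{-2}q^{-2}t^2+A^{-4}t^3\,.
\end{equation}

Now let $e$ be positive and $f$ negative. The weights at $\{e\}$, $\varnothing$, $\{e,f\}$, $\{f\}$ are $t^{-1}$, $1$, $q^{-2}t$, $A^{-2}t^2$. The generators $\psi_{\{e\}}$, $\psi_\varnothing$, $\psi_{\{e,f\}}\eta_f$, $\psi_{\{f\}}z$ form an acyclic square, and $\fD$ vanishes on the other five. Hence
\begin{equation}
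P^{4_1}=A^2t^{-2}+q^2t^{-1}+1+q^{-2}t+A^{-2}t^2\,.
\end{equation}
Both answers are the known superpolynomials~\cite{DGR}, up to the convention for gradings.

\subsection{The extreme diagonal}

One part of the answer has a closed description for all bipartite knots. For an integer $r$, let $\Sigma_r$ be the simplicial complex of all $I\subset E_+$ with $\rk B_{I\cup E_-}\leq2r$. The empty set counts as a simplex of dimension $-1$ whenever it satisfies this condition.

\begin{corollary}
The cohomology $\cH(\cL)$ of a bipartite knot vanishes when $\deg_A+\deg_q<-2n_+$. Its part of degree $A^{2r-2n_+}q^{-2r}t^{2n_+-k}$ is the reduced relative homology $\tilde H_{k-1}(\Sigma_r,\Sigma_{r-1};\Q)$.
\end{corollary}

\paragraph{Proof.} A monomial at the vertex $S$ with $j$ factors from $U_S\oplus Z_S$ has $\deg_A+\deg_q=2j-2|S_-|-2w$. The minimum $-2n_+$ is attained exactly by the elements $\psi_S$ with $S=I\cup E_-$. If $\rk B_S=2r$, such an element has degree $A^{2r-2n_+}q^{-2r}t^{2n_+-|I|}$. By~\eqref{four}, the edge removing $e\in I$ acts on it as $\partial/\partial\psi_e$ for a merge, which keeps the rank. It acts as zero for a split, which lowers the rank. This is the boundary operator of the pair $(\Sigma_r,\Sigma_{r-1})$. \hfill$\Box$

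\medskip

If all locks are positive, $\Sigma_0$ is the independence complex of the interlacement graph. The corollary is thus a triply graded analogue of the description of extreme Khovanov cohomology in~\cite{GMS}.

For example, draw $6j$ chords alternately inside and outside a circle so that their interlacement graph is a path. Replace each chord by a positive lock. The complex $\Sigma_0$ is homotopy equivalent to $S^{2j-1}$~\cite{Kozlov}. Since $\det B=1$, the pair $(\Sigma_{3j},\Sigma_{3j-1})$ is a simplex modulo its boundary. So the superpolynomial of this knot contains the terms
\begin{equation}
A^{-12j}\,t^{10j}\qquad\text{and}\qquad A^{-6j}q^{-6j}\,t^{6j}\,,
\end{equation}
each with coefficient one. The combination $\deg_t+\frac12\deg_q+\deg_A$, which is constant for a thin knot, takes the values $-2j$ and $-3j$ on them. The calculus therefore reaches cohomology of unbounded thickness.

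\section{Conclusion}\label{sec:concl}

We have shown that the planar expansion of the HOMFLY--PT polynomial of a bipartite link is categorified on its own 2-hypercube, with $A$ as an independent variable. The resulting complex computes the triply graded cohomology, and the cycle calculus of~\cite{ALMKR,LS} at each $N$ is a deformation of its differential. The reduction holds over $\Z$. The identification with Khovanov--Rozansky cohomology is proved over $\Q$, as are the two facts on which it rests.

Several questions remain open.
\begin{enumerate}
\item The corrections $\fD_N^{(s)}$ are written through the contraction $\mathsf h$. It would be useful to have a closed formula for them in terms of $B$.
\item The same reduction may apply to the deformed potentials of~\cite{LL}, giving small complexes for the associated concordance invariants.
\item For a knot, the sum~\eqref{euler} has the shape of the two-variable interlace polynomial~\cite{ABS}. One may ask what the matrix form of $\cG$ computes when $B$ does not come from a planar diagram.
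\item It is natural to look for a colored version of $\cG$, starting with symmetric representations.
\end{enumerate}

\end{document}
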